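\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wP}{\widetilde{P}}
\newcommand{\fii}{\varphi}
\newcommand{\conv}{\mathrm{Conv}}
\newcommand{\fan}{\mathrm{Fan}}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\choo}{\mathrm{Ch}}
\newcommand{\pin}{\mathrm{Pin}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\dv}{\mathrm{div}}

\begin{document}
\title[Irreducible Components from Toric GCPs]{Irreducible Components from Toric Generalized Characteristic Polynomials}
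\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one coefficient of one perturbed toric resultant encodes the irreducible decomposition of the zero set, in the torus, of any $n$ by $n$ polynomial system with full-dimensional supports. Every component accounts for a factor of this coefficient, and the factor gives generic points and defining equations of the component. This holds in every characteristic. It follows that the components of all dimensions, counted with multiplicity, number at most the mixed volume. In characteristic zero they can be computed, after a preprocessing of the supports, in time polynomial in the mixed volume and the input size. We also settle the assertion of Rojas that a toric perturbation reaches every irreducible component in the toric compactification. It is false in general, and we determine exactly the supports for which a generic perturbation makes it true.
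\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
The $u$-resultant reduces solving a square polynomial system to factoring one polynomial, but it vanishes identically when the system has infinitely many projective roots. Canny's {\bf generalized characteristic polynomial} (GCP) \cite{gcp} avoids this by perturbing the system and keeping the term of lowest order. Rojas \cite{roj97} carried the construction over to the toric resultant. His {\bf toric perturbation} is a product of linear forms, as many as the mixed volume. Each form corresponds to a root, and all isolated roots occur. Part (3) of the Main Theorem of \cite{roj97} further asserts that one of these roots lies on every positive-dimensional irreducible component of the zero set in a toric compactification. (See also \cite[Main Theorems 1 and 4]{roj99}.)

This last assertion fails for two separate reasons. The zero set can have more pairwise disjoint components than the mixed volume. Moreover, even for a conic and a line, no fixed perturbing system serves all inputs. We give examples in section \ref{sec:ex}.

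We remove the second obstruction by leaving the coefficients of the perturbing system indeterminate. We then classify the supports for which the assertion becomes true. In the torus we obtain much more than a point on each component: for full-dimensional supports, the factors of the perturbation determine {\bf the components themselves}.

Throughout, $K$ is an algebraically closed field, $T:=(K^*)^n$, and $[n]:=\{1,\ldots,n\}$. We fix a tuple $E=(E_1,\ldots,E_n)$ of finite subsets of $\Z^n$ with {\bf mixed volume} $\cM(E)>0$, and a finite $A\subset\Z^n$ with at least two points. Put
\[ P_i:=\conv(E_i),\qquad P:=P_1+\cdots+P_n,\qquad \wP:=P+\conv(A). \]
Let $X$ be the toric variety of the normal fan $\fan(\wP)$. The monomials $x^e$ with $e\in E_i$ generate a line bundle $L_i$ on $X$, and the monomials from $A$ define a morphism $\fii:X\to\Pro^{|A|-1}$. When $\fii(\zeta)=[\gamma_a\mid a\in A]$ we write $\ell_\zeta:=\sum_a\gamma_au_a$. Finally, $F=(f_1,\ldots,f_n)$ is any system with support contained in $E$, and $Z$ is its zero scheme in $X$. Identities between resultants hold up to a nonzero constant factor.

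\begin{dfn}
Let $g_0:=\sum_{a\in A}u_ax^a$ and $G:=(g_1,\ldots,g_n)$, where $g_i:=\sum_{e\in E_i}c_{i,e}x^e$ and all the $u_a$ and $c_{i,e}$ are indeterminates. The {\bf universal toric perturbation} $\cF_A\in K[c,u]$ is the lowest nonzero coefficient, with respect to $s$, of
\[ \cH(c,u;s):=\res_{(E,A)}(F-sG,g_0). \]
For $z\in T$, let $\Pi_z$ be the linear space of all $(c,u)$ for which $g_0,\ldots,g_n$ vanish at $z$. For nonzero $Q\in K[c,u]$, put
\[ V(Q):=\{z\in T\mid Q \text{ vanishes identically on }\Pi_z\}, \]
and let $\lc(Q)\in K[u]$ be the leading coefficient of $Q$ for a fixed lexicographic order on the monomials in $c$.
\end{dfn}

Here $\res_{(E,A)}$ is the toric resultant taken with its natural multiplicity \cite{est,ds}, so that its degree in $u$ is $\cM(E)$. The set $V(Q)$ comes with explicit equations: solve each equation $g_i(z)=0$ for one coefficient, substitute in $Q$, and expand in the remaining coefficients. This imitates the way Chow and van der Waerden recover a variety from its Chow form.

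\begin{dfn}
Let $\sum m_C[C]$ be the cycle of the normal cone of $Z$ in $X$. The images $W\subseteq Z$ of its components $C$ are the {\bf distinguished varieties} of $F$ \cite[sec.\ 6.1]{ful}. Put $e(W):=\sum m_C\,\delta(C)$, where $C$ runs over the components with image $W$, and $\delta(C)$ is the degree of the fibre of $C$ over the generic point of $W$.

For any subvariety $W\subseteq X$ and any $J\subseteq[n]$ with $|J|=\dim W$, let $\deg_JW$ be the intersection number $(\prod_{j\in J}L_j)\cdot W$. Let $\deg_EW:=\min_J\deg_JW$.
\end{dfn}

Every irreducible component $W$ of $Z$ is distinguished, and $e(W)$ is then the Samuel multiplicity of the ideal of $F$ along $W$ \cite[sec.\ 4.3]{ful}. At an isolated root this is the intersection multiplicity. In general $e(W)$ is the $j$-multiplicity of \cite{am}, and it is always positive.

\begin{dfn}
We call $(E,A)$ {\bf matched} if $\fan(\wP)=\fan(P)$ and, for each $i$, exactly $\dim P_i$ of the indices $j\in[n]$ satisfy $\fan(P_j)=\fan(P_i)$.
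\end{dfn}

\begin{main}
There is a factorization $\cF_A=\prod_W\cF_W$ in $K[c,u]$, indexed by the distinguished varieties of $F$. Each $\cF_W$ is homogeneous in $u$, of some degree $\alpha(W)$, and $\sum_W\alpha(W)=\cM(E)$. Furthermore:
\begin{enumerate}
\addtocounter{enumi}{-1}
\item Over $\overline{K(c)}$, the polynomial $\cF_W$ is a scalar times a product of $\alpha(W)$ forms $\ell_\zeta$, where each $\zeta$ is a generic point of $W$ over $K$. Also, $\lc(\cF_W)$ and every nonzero specialization $\cF_W(c^*,u)\in K[u]$ are products of $\alpha(W)$ forms $\ell_\zeta$ with $\zeta\in W(K)$.
\item We have $\alpha(W)\geq e(W)\deg_EW$. If $W$ is a point $\zeta$, then $\cF_W=\ell_\zeta^{\,e(W)}$. Every connected component of $Z$ contains some $W$ with $\alpha(W)>0$.
\item The largest divisor of $\cF_A$ lying in $K[u]$ is $\prod\ell_{\zeta_W}^{\,\alpha(W)}$. Here $W$ runs over the distinguished varieties for which $\fii(W)$ is a point, and $\zeta_W$ is any point of $W$.
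\item Suppose every $P_i$ is $n$-dimensional. Then $\alpha(W)\geq e(W)$ for every $W$ that meets $T$. If moreover $A-A$ generates $\Z^n$, then $V(Q)=W\cap T$ for every $W$ and every irreducible factor $Q$ of $\cF_W$. In particular, {\bf the irreducible components of $Z\cap T$ are exactly the maximal nonempty sets $V(Q)$}, as $Q$ runs over the irreducible factors of $\cF_A$.
\item The following conditions on $(E,A)$ are equivalent.
\begin{enumerate}
\item For every $F$, every distinguished variety $W$ has $\alpha(W)\geq e(W)$.
\item For every $F$, every positive-dimensional irreducible component of $Z$ contains some $W$ with $\alpha(W)>0$.
\item $(E,A)$ is matched.
\end{enumerate}
\end{enumerate}
\end{main}

When $\fii$ is injective, condition (4b) says that every positive-dimensional component contains a point $\zeta$ for which $\ell_\zeta$ divides $\cF_A$ over $\overline{K(c)}$. This is the assertion of \cite{roj97}, made for a generic perturbing system.

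\begin{rem}
A nonzero specialization of $\cF_A$ is a toric perturbation in the sense of Rojas. Part (0) also supplies a version without any generic choice. The form $\lc(\cF_A)=\prod_W\lc(\cF_W)$ has degree $\cM(E)$, and it gives a $K$-point, possibly outside $T$, of every $W$ with $\alpha(W)>0$.
\end{rem}

\begin{rem}
Arbitrary supports can be handled at the cost of a larger mixed volume. For the components in $T$, add $n-\dim P_i$ points to each $E_i$ to make it full-dimensional, and apply (3). For all components in $X$, multiply each $f_i$ by a general polynomial with Newton polytope $\wP$. The new supports are matched, $X$ is unchanged, and the old components remain components. Section \ref{sub:many} shows that some increase in degree is unavoidable.
\end{rem}

Parts (1) and (3) immediately extend Bernstein's bound from isolated roots to all components.

\begin{cor}
\label{cor:count}
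We always have $\sum_We(W)\deg_EW\leq\cM(E)$. If every $P_i$ is $n$-dimensional, then the irreducible components of $Z\cap T$ of all dimensions, counted with their Samuel multiplicities, number at most $\cM(E)$. \qed
\end{cor}

Giving each equation its own parameter turns the factors into Chow forms. For $|J|=\dim W$, let $\choo_{W,J}$ be the resultant on $W$ of $g_0$ and the $g_j$ with $j\in J$, in the sense of R\'emond \cite{remond,ds} (cf.\ section \ref{sec:proof}). Its degree in $u$ is $\deg_JW$. It is the classical Chow form of $W$ when these $E_j$ equal $A$ and $\fii$ is an embedding.

We attach to $F$ a formal sum $\sum m_{W,J}\,(W,J)$, as follows. Start with the single term $(X,\emptyset)$, and take $i=1,\ldots,n$ in turn. If $f_i$ vanishes identically on $W$, replace $(W,J)$ by $(W,J\cup\{i\})$. Otherwise replace it by $\sum m'(W',J)$, where $\dv(f_i|_W)=\sum m'[W']$.

\begin{thm}
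\label{thm:chow}
From $\res_{(E,A)}(f_1-s_1g_1,\ldots,f_n-s_ng_n,g_0)$, extract the lowest nonzero coefficient in $s_1$, then in $s_2$, and so on. The result is
\[ \prod_{(W,J)}\choo_{W,J}^{\,m_{W,J}}. \]
Every $W$ here lies in $Z$, and every irreducible component of $Z$ occurs. The factor $\choo_{W,J}$ has positive degree in $u$ if $(E,A)$ is matched. It also has positive degree in $u$ if every $P_i$ is $n$-dimensional and $W$ meets $T$.
\end{thm}

Several of our tools are classical. The splitting of an intersection number among distinguished varieties is due to Fulton and MacPherson. Its description by generic linear deformations is due to Severi and Lazarsfeld \cite{laz}, and its positivity for ample bundles to Fulton and Lazarsfeld; see \cite[chs.\ 6, 11, 12]{ful}. The factorization and parts (0) and (2) translate this theory into resultants, and the theory already gives (4a) when all $L_i$ are ample. The sum $\sum m_{W,J}(W,J)$ is a variant of the St\"uckrad--Vogel cycle \cite{sv}. Our contributions are the bound in (1) for bundles that need not be ample, parts (3) and (4), theorem \ref{thm:chow}, and the corollaries.

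The closest later work is the following. Rojas conjectured that the greatest common divisor of two generic perturbations singles out the isolated roots \cite[sec.\ 5.7]{roj99}. Pogudin \cite{pog}, working with forms that depend on parameters, showed that other factors can persist. He proved that they must come from singular points or positive-dimensional fibres. In the toric setting this common divisor is the polynomial in part (2), which is thus determined exactly. Herrero, Jeronimo and Sabia \cite{hjs13} bound the degree of an affine zero set by the mixed volume of the supports enlarged by the standard simplex. They also compute witness sets of the equidimensional components \cite{hjs13,hjs25}. The size of a witness set is an ordinary degree, which is not bounded in terms of $\cM(E)$, as a monomial change of variables in a linear system shows. Algorithms for Chow forms of equidimensional components appear in \cite{jkss} and, using perturbed dense resultants, in \cite{agos}.

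Our last result concerns complexity. We count operations in $K$, and we allow the splitting of a univariate polynomial as a single step. A {\bf Monte Carlo} algorithm is one that is correct when its random choices avoid certain proper algebraic subsets.

\begin{cor}
\label{cor:alg}
Suppose $K$ has characteristic zero and every $P_i$ is $n$-dimensional. In polynomial time one can find a basis $b_1,\ldots,b_n$ of $\Z^n$ such that, for $A=\{0,b_1,\ldots,b_n\}$, the total degree of $\res_{(E,A)}$ is at most $\cM(E)+n^2\cM(E)^2$.

Given a straight-line program of length $\lambda$ for this resultant, and any $F$, a Monte Carlo algorithm lists the irreducible components of $Z\cap T$. For each component it returns the dimension, a point lying on no other component, and a straight-line program for a polynomial $Q$ such that $V(Q)$ is the component. The number of steps is polynomial in $\lambda$, $\cM(E)$, and the bit size of $E$.
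\end{cor}

Jeronimo and Sabia \cite{js} proved that the toric resultant has a straight-line program of length polynomial in its degree, its number of variables, and the size of the exponents. So, after a preprocessing that depends only on $E$, the irreducible decomposition costs a number of steps polynomial in $\cM(E)$ and the size of $E$.

We leave two matters open. We do not obtain the nearly cubic running time suggested in \cite{roj97}. Also, the classification in (4) concerns all of $X$. For the components meeting $T$, parts (3) and (4) give two sufficient conditions, and we do not have a necessary and sufficient one.

\section{Examples}
\label{sec:ex}
We first factor a universal perturbation, and then give the two counterexamples promised above. We write $\Delta$ for the vertex set of the standard simplex.

\subsection{Two Points and a Line}
Let $K$ have characteristic zero and let $A=\Delta$. The system of \cite[sec.\ 2.2]{roj97} is $F=((1+x)a,(1+x)b)$, where
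\[ a=1+x-5xy+3x^2y,\qquad b=2+4x-11xy+5x^2y. \]
Its support has mixed volume $4$. Its zero set consists of the points $(1,1)$ and $(\frac17,\frac74)$ and the closure $W$ of the line $x=-1$. Along $W$ the normal cone is spanned by $(a,b)=(8y,16y-2)$. So $G(-1,y)$ lies in this cone exactly when the quadratic
\[ q(y):=(8y-1)\,g_1(-1,y)-4y\,g_2(-1,y) \]
vanishes. Formula (\ref{eq:fact}) below gives
\[ \cF_A=(u_0+u_1+u_2)(28u_0+4u_1+49u_2)\,Q,\qquad Q=u_2^2\;q\!\left(\frac{u_1-u_0}{u_2}\right). \]
The factor $Q$ is irreducible and $V(Q)=W\cap T$. Specializing $G$ to $(1+x^3y,\,xy+x^2)$ gives $q=(4y-1)(1-y)$. We recover the two points $(-1,1)$ and $(-1,\frac14)$ found in \cite{roj97}. In theorem \ref{thm:chow}, $Q$ is replaced by
\[ (u_0-u_1)\cdot u_2\,g_2\!\left(-1,\frac{u_1-u_0}{u_2}\right)=\ell_{(-1,0)}\cdot\choo_{W,\{2\}}. \]

\subsection{Too Many Components}
\label{sub:many}
Let $p(x)$ have degree $d\geq2$ and $d$ distinct roots, none equal to $0$ or $-1$. Consider
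\[ F=(1+x+y,\ 1+x+y,\ p(x)(1+z)), \]
and let $E$ be exactly its support. Then $\cM(E)=1$. The components of $Z\cap T$ are the line $1+x+y=1+z=0$ and the $d$ lines $\{(r,-1-r)\}\times K^*$ with $p(r)=0$.

Let $A$ be the vertex set of the product of the standard triangle with $[0,1]$. Then $\fii$ maps $X$ onto $\Pro^2\times\Pro^1$, and the closures of these $d$ lines have pairwise disjoint images. A form of degree one cannot supply a point on each of them, however it is constructed.

Taking $k$ copies in disjoint variables gives $(d+1)^k$ components with $n=3k$ and $\cM(E)=1$. So the hypothesis on dimensions cannot be dropped from either corollary.

\subsection{No Fixed Perturbing System Suffices}
Let $n=2$, let $A=\Delta$, and let $E$ be the dense supports of degrees $2$ and $1$. This pair is matched, and $X=\Pro^2$. Fix any perturbing system $F^*=(q,h)$, where $q$ is a conic and $h$ is a line.

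If $F^*$ has infinitely many roots, then its GCP vanishes identically for $F=(0,0)$. Otherwise, choose a line $h'$ through none of the roots of $F^*$, and let $F=(hh',0)$. For $s\neq0$, the system $F-sF^*=(hh'-sq,-sh)$ generates the same ideal as $F^*$. So the toric perturbation is the $u$-resultant of $F^*$, and it gives no point on the component $h'=0$. This applies in particular to the system $F^*=(1+x^2,1+y)$ prescribed in \cite{roj97}.

\section{Matched Supports}
\label{sec:match}
This section contains the combinatorial half of part (4). Let $\Sigma:=\fan(\wP)$. Its cones of dimension $n-1$ are called {\bf walls}.

For $\sigma\in\Sigma$, let $E_i^\sigma$ be the subset of $E_i$ on which a vector in the relative interior of $\sigma$ has least inner product. This set lies in a translate of $\sigma^\perp$, and $E_i^\sigma\subseteq E_i^{\sigma'}$ whenever $\sigma'$ is a face of $\sigma$. The set of indices {\bf pinned} by $\sigma$ is
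\[ \pin(\sigma):=\{i\in[n]\mid E_i^\sigma\text{ is a single point}\}. \]
Let $\cW_i$ be the set of walls $\tau$ with $i\notin\pin(\tau)$. Their union is the corner locus of the support function of $P_i$. Hence $\cW_i$ determines $\fan(P_i)$, and every cone that does not pin $i$ is a face of a wall in $\cW_i$.

For $S\subseteq[n]$, let $H_S\subseteq\R^n$ be the span of the sets $E_i-E_i$ with $i\in S$. The condition $\cM(E)>0$ means that $\dim H_S\geq|S|$ for all $S$ \cite[sec.\ 5.1]{schneider}. Call $S$ {\bf tight} if equality holds. The set $[n]$ is tight. Tight sets are closed under intersection, because
\[ |S|+|S'|\leq\dim H_{S\cap S'}+\dim H_{S\cup S'}\leq\dim H_S+\dim H_{S'}. \]
So there is a smallest tight set $S(i)$ containing $i$.

\begin{thm}
\label{thm:match}
Suppose that for every $\sigma\in\Sigma$ and every $i\in\pin(\sigma)$, some face $\sigma'$ of $\sigma$ satisfies
\[ |D|<\dim\sigma-\dim\sigma',\qquad\text{where } D:=\{j\neq i\mid E_j^{\sigma'}\neq E_j^\sigma\}.\tag{$*$} \]
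Then $(E,A)$ is matched.
\end{thm}

\begin{proof}
Call $\sigma$ {\bf heavy} if $|\pin(\sigma)|\geq\dim\sigma$.

\smallskip
{\em Step 1. If $\sigma$ is heavy, then $|\pin(\sigma)|=\dim\sigma$, and $E_j^\sigma=E_j$ for all $j\notin\pin(\sigma)$.}

We use induction on $\dim\sigma$. The claim holds for the zero cone, since no $E_j$ is a single point. Otherwise pick $i\in\pin(\sigma)$, and take $\sigma'$ and $D$ from $(*)$. The face $\sigma'$ is proper, and $D$ contains $\pin(\sigma)\setminus(\pin(\sigma')\cup\{i\})$. Thus
\[ |\pin(\sigma)|-|\pin(\sigma')|-1\leq|D\cap\pin(\sigma)|\leq|D|\leq\dim\sigma-\dim\sigma'-1. \]
It follows that $\sigma'$ is heavy, so $|\pin(\sigma')|=\dim\sigma'$ by induction. All the inequalities above are then equalities. Hence $|\pin(\sigma)|=\dim\sigma$ and $D\subseteq\pin(\sigma)$. For $j\notin\pin(\sigma)$ we get $E_j^\sigma=E_j^{\sigma'}$, and this equals $E_j$ by induction. The claim is proved.

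Consequently, for heavy $\sigma$, the set $S=[n]\setminus\pin(\sigma)$ has $H_S\subseteq\sigma^\perp$ and $|S|=\dim\sigma^\perp$. So $S$ is tight and $H_S=\sigma^\perp$.

\smallskip
{\em Step 2. If a wall $\tau$ pins $i$, then there is a heavy cone $\rho$ with $i\notin\pin(\rho)$ and $\tau^\perp\not\subseteq\rho^\perp$.}

Apply $(*)$ to $\tau$ and $i$. The set $B:=[n]\setminus(D\cup\{i\})$ has at least $\dim\sigma'+1$ elements. Since $\Sigma$ is complete, the cones of dimension $\dim\sigma'+1$ that contain $\sigma'$ span $\R^n$. Let $\rho$ be one of them that does not lie in the span of $\tau$. Then $\rho^\perp\cap\tau^\perp=0$.

For $j\in B$, the set $E_j^\rho\subseteq E_j^{\sigma'}=E_j^\tau$ lies in translates of both $\rho^\perp$ and $\tau^\perp$, so it is a point. Thus $B\subseteq\pin(\rho)$ and $\rho$ is heavy. Step 1 now gives $\pin(\rho)=B$, which does not contain $i$.

\smallskip
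{\em Step 3. If $j\in S(i)$, then $\cW_j=\cW_i$.}

We first observe that, for every wall $\tau$,
\[ \tau\in\cW_i\ \Longleftrightarrow\ \tau^\perp\subseteq H_{S(i)}. \]
Indeed, if $\tau\in\cW_i$, then the line $\tau^\perp$ is spanned by a difference of two points of $E_i$. If $\tau\notin\cW_i$, take $\rho$ from step 2. The set $[n]\setminus\pin(\rho)$ is tight and contains $i$. So $H_{S(i)}$ lies in $\rho^\perp$, which does not contain $\tau^\perp$.

Since $S(j)\subseteq S(i)$, we obtain $\cW_j\subseteq\cW_i$. Suppose that some $\tau$ lies in $\cW_i\setminus\cW_j$. Apply step 2 to $\tau$ and $j$, and let $\rho$ be the resulting cone. We have $\tau^\perp\subseteq H_{\{i\}}$, so $H_{\{i\}}\not\subseteq\rho^\perp$. By step 1, $\rho$ pins $i$. But $\rho$ does not pin $j$, so $\rho$ is a face of a wall $\tau'\in\cW_j$. This wall also pins $i$, which contradicts $\cW_j\subseteq\cW_i$.

\smallskip
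{\em Step 4. Conclusion.}

By step 3, the polytopes $P_j$ with $j\in S(i)$ all have the same normal fan. Hence $H_{\{j\}}=H_{S(i)}$ for each such $j$, and $\dim P_j=|S(i)|$. In particular $|S(j)|=|S(i)|$, so $S(j)=S(i)$. The sets $S(i)$ therefore partition $[n]$. The corresponding subspaces $H_{S(i)}$ span $\R^n$ and their dimensions add up to $n$, so their sum is direct. Polytopes from different parts thus have different normal fans.

Finally, step 1 shows that no wall pins all $n$ indices. So every wall lies in some $\cW_i$, and hence in the corner locus of the support function of $P$. Therefore $\fan(P)=\Sigma$.
\end{proof}

\section{Normal Cones and the Proof of the Main Theorem}
\label{sec:proof}
We use the standard facts on toric varieties from \cite{tful}. The orbit $O_\sigma$ of $\sigma\in\Sigma$ has dimension $n-\dim\sigma$. The section $x^e$ of $L_i$ has no zero on $O_\sigma$ if $e\in E_i^\sigma$, and it vanishes on $O_\sigma$ otherwise. Also, $\deg_{[n]}X=\cM(E)$. Subvarieties are closed, reduced and irreducible.

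\begin{dfn}
We fix the following notation.
\begin{itemize}
\item $\psi_i:X\to\Pro^{|E_i|-1}$ is the morphism given by the monomials from $E_i$.
\item $\cV$ is the total space of $L_1\oplus\cdots\oplus L_n$. Its points are written $y=(x;y_1,\ldots,y_n)$.
\item $\Lambda$ is the affine space with coordinates $c$. We identify a point of $\Lambda$ with the corresponding section $G$ of $\cV$.
\item $\Gamma\subset\cV$ is the image of the section $F$.
\item $C(W,J):=\{y\in\cV\mid x\in W,\ y_j=0\text{ for }j\in J\}$, for a subvariety $W\subseteq X$ and $|J|=\dim W$.
\item For $\omega\in\Z^n$ and $s\in K^*$, the map $s^\omega$ multiplies $y_i$, and likewise $g_i$, by $s^{\omega_i}$.
\end{itemize}
\end{dfn}

We attach a resultant to every $n$-dimensional subvariety $C\subset\cV$. Put
\begin{align*}
Y_C&:=\{(x,G)\in X\times\Lambda\mid G(x)\in C\},\\
I_C&:=\{(x,G,u)\in Y_C\times K^A\mid g_0(x)=0\}.
\end{align*}
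Our linear systems have no base points, so $Y_C$ and $I_C$ are bundles of affine spaces over $C$. They are therefore varieties, of dimensions $\dim\Lambda$ and $\dim\Lambda+|A|-1$. Let $\alpha(C)$ be the degree of $Y_C\to\Lambda$, taken to be $0$ if this map is not dominant.

The projection $p:I_C\to\Lambda\times K^A$ is proper. We define $R_C\in K[c,u]$ by
\[ \dv(R_C)=p_*[I_C]. \]
Thus $R_C$ is either a nonzero constant, or a power of an irreducible polynomial whose zero set is $p(I_C)$. We extend $\alpha$ additively, and $R$ multiplicatively, to effective $n$-cycles on $\cV$.

For the zero section $C(X,[n])$, this is the definition of $\res_{(E,A)}$. More generally, $\choo_{W,J}$ is by definition $R_{C(W,J)}$. In this case the generic fibre of $Y_C\to\Lambda$ is the scheme cut out on $W$ by the generic sections $g_j$ with $j\in J$. Hence $\alpha(C(W,J))=\deg_JW$.

\begin{lemma}
\label{lemma:split}
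Let $W$ be the closure of the image of $C$ in $X$. Over $\overline{K(c)}$, the polynomial $R_C$ is a scalar times a product of $\alpha(C)$ forms $\ell_\zeta$, where each $\zeta$ is a generic point of $W$ over $K$.
\end{lemma}

\begin{proof}
If $\alpha(C)=0$, then $p(I_C)$ does not dominate $\Lambda$, so $R_C\in K[c]$. Otherwise the generic fibre of $Y_C\to\Lambda$ is the spectrum of a field $k$ of degree $\alpha(C)$ over $K(c)$. It defines a point $\xi\in X(k)$, which is generic in $W$ because $Y_C$ dominates $W$. The generic fibre of $I_C\to\Lambda$ is the hyperplane $\ell_\xi=0$ over $k$. Its direct image is the divisor of the norm of $\ell_\xi$ \cite[Prop.\ 1.4]{ful}. This norm is the product of the conjugates of $\ell_\xi$, each raised to the inseparable degree of $k$ over $K(c)$.
\end{proof}

Initial forms of Chow forms correspond to torus degenerations \cite{ksz}. We need the analogous fact for $R_C$. Given $\omega\in\Z^n$, let $\cC\subset\cV\times\A^1$ be the closure of
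\[ \{(y,s)\mid s\neq0,\ s^\omega y\in C\}. \]
Let $\ini_\omega C$ be the divisor of $s$ on $\cC$, viewed as an effective $n$-cycle on $\cV$.

\begin{lemma}
\label{lemma:lim}
The lowest nonzero coefficient of $R_C(s^\omega c,u)$ with respect to $s$ is $R_{\ini_\omega C}$. In particular, $\alpha(\ini_\omega C)=\alpha(C)$.
\end{lemma}

\begin{proof}
Write $R_C(s^\omega c,u)=s^kh(c,u,s)$, where $h$ is a polynomial not divisible by $s$. Let
\[ I:=\{(x,G,u,s)\mid (G(x),s)\in\cC,\ g_0(x)=0\}. \]
This is a bundle of affine spaces over $\cC$, so it is a variety. Its projection $p$ to $\Lambda\times K^A\times\A^1$ is proper. Over $s\neq0$, the substitution $G\mapsto s^\omega G$ identifies $I$ with $I_C\times K^*$. So the divisors $p_*[I]$ and $\dv(h)$ agree there. Neither has the component $s=0$, and so they are equal.

Now intersect with $s=0$. By the projection formula and the commutativity of intersections of divisors \cite[Prop.\ 2.3, Thm.\ 2.4]{ful},
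\[ \dv(h|_{s=0})=p_*\dv(s|_I). \]
If $\ini_\omega C=\sum m'[C']$, then $\dv(s|_I)=\sum m'[I_{C'}]$, because $I$ is a bundle over $\cC$. This proves the first assertion. The second follows by comparing degrees in $u$, using lemma \ref{lemma:split}.
\end{proof}

\begin{lemma}
\label{lemma:cone}
Suppose that $C$ is a cone, i.e., stable under scalar multiplication in the fibres of $\cV$, and let $W$ be its image in $X$. There are $\omega\in\Z^n$ and integers $\mu_J\geq0$, with $\sum_J\mu_J=\delta(C)$, such that $\ini_\omega C-\sum_J\mu_J[C(W,J)]$ is effective. Consequently,
\[ \alpha(C)\geq\sum_J\mu_J\deg_JW. \]
\end{lemma}

\begin{proof}
Trivialize each $L_i$ at the generic point of $W$. The fibre of $C$ over that point is defined by a homogeneous prime ideal of $K(W)[y_1,\ldots,y_n]$. It has dimension $n-\dim W$ and degree $\delta(C)$. Choose $\omega$ so that the forms of lowest $\omega$-weight of this ideal generate a monomial ideal. Over the generic point of $W$, the family $\cC$ is the flat degeneration to this monomial ideal, which preserves the Hilbert function \cite[sec.\ 15.8]{eis}. The top-dimensional components of a monomial ideal are coordinate subspaces, and their multiplicities $\mu_J$ add up to its degree. Their closures in $\cV$ are the varieties $C(W,J)$. The inequality follows from lemma \ref{lemma:lim}, since $\alpha$ is nonnegative on the remaining components.
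\end{proof}

Full-dimensional supports enter only through the next lemma.

\begin{lemma}
\label{lemma:full}
Suppose that every $P_i$ is $n$-dimensional.
\begin{enumerate}
\item[(i)] If a subvariety $W$ meets $T$, then $\deg_EW\geq1$.
\item[(ii)] Suppose also that $A-A$ generates $\Z^n$. Let $C\subset\cV$ be an irreducible $n$-dimensional cone with image $W$, and let $Q$ be an irreducible factor of $R_C$. Then $V(Q)=W\cap T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that $\psi_i^{-1}(\psi_i(z))$ is finite for $z\in T$. For $\sigma\neq0$ we have $E_i^\sigma\neq E_i$, so some coordinate of $\psi_i$ vanishes on $O_\sigma$. The fibre therefore lies in $T$, where it is a coset of a finite group. The same argument shows that $\fii^{-1}(\fii(z))=\{z\}$ in case (ii).

(i) We prove $\deg_JW\geq1$ by induction on $\dim W$. The case of a point is clear. Otherwise pick $z\in W\cap T$ and $j\in J$. Since $\psi_j$ is not constant on $W$, some section of $L_j$ vanishes at $z$ but not on all of $W$. Let $\sum m'[W']$ be its divisor on $W$. Then $\deg_JW=\sum m'\deg_{J\setminus\{j\}}W'$. All terms are nonnegative, and a component through $z$ gives a positive term by induction.

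(ii) The zero set of $Q$ is $p(I_C)$. If $z\in W\cap T$, then $C$ contains the zero vector over $z$. So $\{z\}\times\Pi_z\subseteq I_C$, and $z\in V(Q)$.

Now let $z\in T\setminus W$. Put $\Lambda_z:=\{G\in\Lambda\mid G(z)=0\}$, and let $B$ be the finite set $\bigcup_i\psi_i^{-1}(\psi_i(z))$. For $x\notin B$, evaluation at $x$ maps $\Lambda_z$ onto the fibre of $\cV$ over $x$. Hence
\[ \{(x,G)\in(X\setminus B)\times\Lambda_z\mid G(x)\in C\} \]
has dimension at most $\dim\Lambda_z$. For general $G\in\Lambda_z$, there are thus only finitely many $x\in X$ with $G(x)\in C$. They lie in $W$, so none of them has $\fii(x)=\fii(z)$. We can therefore choose $u$ so that $g_0$ vanishes at $z$ and at none of these points. Then $(G,u)$ lies in $\Pi_z$ but not in $p(I_C)$. So $z\notin V(Q)$.
\end{proof}

\subsection{The Proof of the Main Theorem}
The condition $G(x)\in\Gamma$ says that $F-G$ vanishes at $x$. Therefore
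\[ R_\Gamma(c,u)=\res_{(E,A)}(F-G,g_0),\qquad \cH(c,u;s)=R_\Gamma(sc,u), \]
and $\alpha(\Gamma)=\cM(E)$. Let $\cI$ be the ideal sheaf of $Z$. For $C=\Gamma$ and $\omega=(1,\ldots,1)$, the family $\cC$ is the spectrum of $\mathcal{O}_X[s,\cI/s]$. Its fibre at $s=0$ is the spectrum of $\bigoplus_k\cI^k/\cI^{k+1}$, which is the normal cone \cite[Remark 5.1.1]{ful}. So lemma \ref{lemma:lim} gives
\begin{equation}
\label{eq:fact}
\cF_A=\prod_W\cF_W,\qquad\text{where}\quad\cF_W:=\prod_{C\text{ with image }W}R_C^{\,m_C}.
\end{equation}
By lemma \ref{lemma:split}, $\cF_W$ is homogeneous in $u$ of degree $\alpha(W)=\sum m_C\,\alpha(C)$. These degrees add up to $\cM(E)$.

\medskip
{\bf Part (0).} The first assertion is lemma \ref{lemma:split}. For the second, put $\alpha:=\alpha(W)$. The scalar multiples of the products $\ell_{\zeta_1}\cdots\ell_{\zeta_\alpha}$, with all $\zeta_k\in W$, form a closed cone in the space of forms of degree $\alpha$, because $W^\alpha$ is projective. This cone contains $\cF_W(c,\cdot)$ for generic $c$, and hence for every $c^*\in\Lambda$. Substitute $c_{i,e}=t^{w_{i,e}}$, with integer weights for which the leading monomial of $\cF_W$ in $c$ is the unique heaviest one. Dividing by the top power of $t$ and setting $t^{-1}=0$ shows that $\lc(\cF_W)$ lies in the cone too.

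\medskip
{\bf Part (1).} Lemma \ref{lemma:cone} gives $\alpha(C)\geq\delta(C)\deg_EW$. Summing with the weights $m_C$ gives the inequality. If $W=\{\zeta\}$, then $C$ is the whole fibre of $\cV$ over $\zeta$. So $\delta(C)=1$ and $R_C=\ell_\zeta$, and $\cF_W=\ell_\zeta^{\,e(W)}$.

Now let $Z'$ be a connected component of $Z$. The variety $Y:=\{(x,G)\mid G(x)=0\}$ maps properly onto $\Lambda$, since $\cM(E)>0$. Its fibre over $F$ is $Z$. In the Stein factorization $Y\to Y'\to\Lambda$, the set $Z'$ is the fibre over a point $y'\in Y'$.

Fix any nonzero $G\in\Lambda$. The variety $Y'$ is finite over the normal variety $\Lambda$. So, by the going-down theorem, some irreducible curve through $y'$ maps onto the line $\{F-sG\mid s\in K\}$. This curve is the image of an irreducible closed curve in $Y$. We obtain an irreducible curve of pairs $(x,s)$ with $F(x)=sG(x)$, on which $s$ is not constant, and which contains a point $(x_0,0)$ with $x_0\in Z'$. Along it, $(G(x),s)\in\cC$. Hence $G(x_0)$ lies in the normal cone.

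It follows that $\Lambda\setminus\{0\}$ is covered by the images of the finitely many $Y_C$ with $C$ lying over $Z'$. One of them must dominate $\Lambda$, and then $\alpha(C)>0$.

\medskip
{\bf Part (2).} If $\fii(W)$ is a point, then part (0) shows that $\cF_W$ is $\ell_{\zeta_W}^{\,\alpha(W)}$ times an element of $K[c]$. If $\fii(W)$ is not a point, then $\fii$ does not send a generic point of $W$ to a $K$-point. So no linear factor of $\cF_W$ over $\overline{K(c)}$ is proportional to a form over $K$. An irreducible polynomial in $K[u]$ remains irreducible over $\overline{K(c)}$. Hence $\cF_W$ has no nonconstant divisor in $K[u]$.

\medskip
{\bf Part (3).} The inequality follows from part (1) and lemma \ref{lemma:full}(i). The equality $V(Q)=W\cap T$ follows from (\ref{eq:fact}) and lemma \ref{lemma:full}(ii). If $W$ meets $T$ then $\alpha(W)>0$, so $\cF_W$ has an irreducible factor. The nonempty sets $V(Q)$ are therefore exactly the nonempty sets $W\cap T$. These are irreducible closed subsets of $Z\cap T$, and they include all of its components.

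\medskip
{\bf Part (4).} Clearly (a) implies (b).

Assume (b). To prove (c), we verify the hypothesis $(*)$ of theorem \ref{thm:match}. Let $i\in\pin(\sigma)$, say $E_i^\sigma=\{e\}$. If $\dim\sigma=n$, we may take $\sigma'=0$. Otherwise put $f_i:=0$, and for $j\neq i$ let $f_j$ be a general polynomial with support in $E_j\setminus E_j^\sigma$. Then $Z$ contains the orbit closure $\overline{O}_\sigma$, which has positive dimension.

The graph $\Gamma$ lies in $\{y_i=0\}$, and hence so does the normal cone. Let $C$ be a component of the cone whose image lies in $\overline{O}_\sigma$. If $G(x)\in C$, then $g_i$ vanishes at the point $x\in\overline{O}_\sigma$. This forces $c_{i,e}=0$, and so $\alpha(C)=0$. By (b), $\overline{O}_\sigma$ is therefore not a component of $Z$. It is properly contained in a component $W$.

Let $O_{\sigma'}$ be the orbit containing the generic point of $W$. Then $\sigma'$ is a face of $\sigma$. Define $D$ as in $(*)$. For $j\in D$, the set $E_j\setminus E_j^\sigma$ meets $E_j^{\sigma'}$. So $f_j$ is a general member of a linear system with no base points on $O_{\sigma'}$. These $|D|$ sections cut $O_{\sigma'}$ in codimension $|D|$. (There are finitely many faces, so one general choice works for all $\sigma'$.) Therefore
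\[ n-\dim\sigma<\dim W\leq n-\dim\sigma'-|D|, \]
which is $(*)$.

Finally, assume (c). Partition $[n]$ into classes $S$ according to the normal fans of the $P_i$. For each class let $X_S$ be the toric variety of any of its polytopes, taken with the lattice $H_S\cap\Z^n$. Then $\dim X_S=|S|$, and there is a natural morphism $\pi_S:X\to X_S$. For $i\in S$, the bundle $L_i$ and its section $f_i$ are pulled back from an ample bundle $L_i'$ on $X_S$ and a section of it. The morphism $\pi=(\pi_S):X\to\prod_SX_S$ is finite, because $L_1\otimes\cdots\otimes L_n$ is a pullback under $\pi$ and is ample on $X$.

Let $\cV_S$ be the total space of $\bigoplus_{i\in S}L_i'$. Call a subvariety of $\cV$ {\bf thin} if its image in each $\cV_S$ has dimension at most $|S|$. The graph $\Gamma$ is thin, since it maps into a section of $\cV_S$. If $C$ is thin, then so is every component of $\ini_\omega C$. Indeed, the map $\cV\to\cV_S$ commutes with $s^\omega$. So it sends $\cC$ into the analogous family built from the closure of the image of $C$, and the fibres of that family have dimension at most $|S|$.

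Hence every component $C$ of the normal cone is thin, and so is every $C(W,J)$ with $\mu_J>0$ in lemma \ref{lemma:cone}. We claim that
\begin{equation}
\label{eq:thin}
C(W,J)\text{ thin}\ \Longrightarrow\ \deg_JW\geq1.
\end{equation}
Put $W_S:=\pi_S(W)$. Thinness says that $\dim W_S+|S\setminus J|\leq|S|$, that is, $\dim W_S\leq|J\cap S|$. Since $\pi$ is finite,
\[ |J|=\dim W\leq\sum_S\dim W_S\leq\sum_S|J\cap S|=|J|. \]
So $\dim W_S=|J\cap S|$ for every $S$, and $\pi(W)=\prod_SW_S$. The projection formula and ampleness now give
\[ \deg_JW=\deg(\pi|_W)\prod_S\Bigl(\bigl({\textstyle\prod_{j\in J\cap S}}L_j'\bigr)\cdot W_S\Bigr)\geq1. \]
This proves (\ref{eq:thin}). Lemma \ref{lemma:cone} then yields $\alpha(C)\geq\delta(C)$, and (a) follows. \qed

\subsection{The Proof of Theorem \ref{thm:chow}}
By induction, each term $(W,J)$ present after step $i$ has $J\subseteq[i]$ and $\dim W=n-i+|J|$. Also, the union of these $W$ is the zero set of $f_1,\ldots,f_i$. For $i=n$ the union is $Z$, so every component of $Z$ occurs.

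To a term present after step $i$, attach the $n$-dimensional variety
\[ C_i(W,J):=\{y\in\cV\mid x\in W,\ \ y_j=0\text{ for }j\in J,\ \ y_j=f_j(x)\text{ for }j>i\}. \]
Thus $C_0(X,\emptyset)=\Gamma$ and $C_n(W,J)=C(W,J)$. Let $\omega$ be the $i$th standard basis vector. We compute $\ini_\omega C$ for $C=C_{i-1}(W,J)$.

If $f_i$ vanishes on $W$, then $C$ is invariant under $s^\omega$. In this case $\ini_\omega C=[C]=[C_i(W,J\cup\{i\})]$.

Otherwise, let $N$ be defined like $C$ but with no condition on $y_i$. It is a bundle of affine spaces over $W$. The hypersurface $sy_i=f_i(x)$ in $N\times\A^1$ has no component inside $s=0$, and it coincides with $\cC$ over $s\neq0$. So its cycle is $[\cC]$. By \cite[Thm.\ 2.4]{ful}, we may intersect the divisors of $s$ and of $sy_i-f_i$ in either order. This gives
\[ \ini_\omega C=\dv(f_i|_N)=\sum m'[C_i(W',J)],\qquad\text{where }\dv(f_i|_W)=\sum m'[W']. \]

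These are exactly the two replacement rules. The polynomial in the theorem is $R_\Gamma$ evaluated at $(s_1g_1,\ldots,s_ng_n)$, so $n$ applications of lemma \ref{lemma:lim} give the product formula. In the matched case all the $C(W,J)$ obtained are thin, and positivity follows from (\ref{eq:thin}). In the full-dimensional case it follows from lemma \ref{lemma:full}(i). \qed

\subsection{The Proof of Corollary \ref{cor:alg}}
Choose linearly independent $v_1,\ldots,v_n\in E_1-E_1$. The Hermite normal form gives a basis of $\Z^n$ of the shape $b_k=\sum_{j\leq k}t_{kj}v_j$, with $0<t_{kk}\leq1$. By subtracting integer multiples of $v_1,\ldots,v_{k-1}$, we arrange that all $t_{kj}$ lie in $[0,1]$. Then $A\subseteq\sum_j[0,v_j]$.

Let $M_{ij}$ be the mixed volume of $E$ with $E_i$ replaced by $E_j$. The degree of $\res_{(E,A)}$ in the coefficients of $g_i$ is the mixed volume of $E$ with $E_i$ replaced by $A$ \cite{ds}. By monotonicity and multilinearity, it is at most $nM_{i1}$. The Aleksandrov--Fenchel inequality \cite{schneider} gives $M_{i1}M_{1i}\leq\cM(E)^2$. Also $M_{1i}\geq1$, since the polytopes are full-dimensional. The degree bound follows.

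Interpolation in $s$ gives straight-line programs for the coefficients of $\cH$, and evaluation at a random point identifies $\cF_A$ among them. We now use Kaltofen's theorem \cite{kal89}. In characteristic zero, given a straight-line program for a polynomial and a bound on its degree, it produces programs for the irreducible factors in random time polynomial in the length and the degree bound. It uses bivariate factoring, which reduces to univariate factoring \cite{kal85}. We apply it to $\cF_A$ and discard the factors that do not involve $u$.

Let $Q$ be a remaining factor. It divides $R_C$ for some component $C$ of the normal cone, with image $W$, say. Choose a random $c^*\in\Lambda$ and factor $Q(c^*,u)$. Its linear factors are the forms $\ell_z$ with $(z,c^*)\in Y_C$. Select one of them. The preimage in $Y_C$ of a proper closed subset of $W$ does not dominate $\Lambda$. So $z$ lies in $T$ if $W$ meets $T$, and $z$ lies on a distinguished variety only if that variety contains $W$.

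We have $z\in T$ exactly when $\ell_z$ has no zero coefficient, and we discard $Q$ otherwise. The coefficients give the values $z^{b_k}$, and we recover $z$ by repeated squaring. For any other factor $Q'$, part (3) shows that $V(Q)\subseteq V(Q')$ if and only if $z\in V(Q')$. We test this by evaluating $Q'$ at a random point of $\Pi_z$. Keeping one $Q$ for each maximal set $V(Q)$, we obtain the list of components, each with a point on no other component.

It remains to find $\dim W$. By generic smoothness, $Y_C\to\Lambda$ is \'etale at $(z,c^*)$, and $Y_C\to W$ is smooth there. So $z$ extends to a formal branch $z(c)$, whose differential at $c^*$ has rank $\dim W$. The polynomial $Q$ vanishes when $u_0=-\sum_ku_kz(c)^{b_k}$. Differentiating this identity gives
\[ \nabla_cQ=\frac{\partial Q}{\partial u_0}\,\sum_{k=1}^nu_k\,\nabla_c\bigl(z(c)^{b_k}\bigr) \]
at the points $(c^*,u)$ with $\ell_z(u)=0$. Since $Q$ is irreducible and the characteristic is zero, $Q(c^*,u)$ is squarefree. Hence $\partial Q/\partial u_0$ is nonzero at a general point of this hyperplane. So $\dim W$ is the rank of the vectors $\nabla_cQ(c^*,u)$ at $n$ random points $u$ of the hyperplane, and these vectors are computed from the program for $Q$. All the steps have polynomial cost. \qed

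\begin{thebibliography}{AGOS26}

\bibitem[AM93]{am} R. Achilles and M. Manaresi, {\em Multiplicity for ideals of maximal analytic spread and intersection theory}, J. Math. Kyoto Univ. 33 (1993).

\bibitem[AGOS26]{agos} R. Andrews, A. Garg, R. Oliveira, and \'E. Schost, {\em Some algebraic and geometric computations in CH via Chow forms}, arXiv:2611.05289.

\bibitem[Can90]{gcp} J. Canny, {\em Generalised characteristic polynomials}, J. Symbolic Comput. 9 (1990).

\bibitem[DS15]{ds} C. D'Andrea and M. Sombra, {\em A Poisson formula for the sparse resultant}, Proc. London Math. Soc. 110 (2015).

\bibitem[Eis95]{eis} D. Eisenbud, {\em Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem[Est10]{est} A. Esterov, {\em Newton polyhedra of discriminants of projections}, Discrete Comput. Geom. 44 (2010).

\bibitem[Ful93]{tful} W. Fulton, {\em Introduction to Toric Varieties}, Princeton University Press, 1993.

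\bibitem[Ful98]{ful} W. Fulton, {\em Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[HJS13]{hjs13} M. I. Herrero, G. Jeronimo, and J. Sabia, {\em Affine solution sets of sparse polynomial systems}, J. Symbolic Comput. 51 (2013).

\bibitem[HJS25]{hjs25} M. I. Herrero, G. Jeronimo, and J. Sabia, {\em Sparse systems and algorithmic equidimensional decomposition}, arXiv:2505.08097.

\bibitem[JKSS04]{jkss} G. Jeronimo, T. Krick, J. Sabia, and M. Sombra, {\em The computational complexity of the Chow form}, Found. Comput. Math. 4 (2004).

\bibitem[JS18]{js} G. Jeronimo and J. Sabia, {\em Sparse resultants and straight-line programs}, J. Symbolic Comput. 87 (2018).

\bibitem[Kal85]{kal85} E. Kaltofen, {\em Polynomial-time reductions from multivariate to bi- and univariate integral polynomial factorization}, SIAM J. Comput. 14 (1985).

\bibitem[Kal89]{kal89} E. Kaltofen, {\em Factorization of polynomials given by straight-line programs}, Adv. Comput. Res. 5 (1989).

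\bibitem[KSZ92]{ksz} M. Kapranov, B. Sturmfels, and A. Zelevinsky, {\em Chow polytopes and general resultants}, Duke Math. J. 67 (1992).

\bibitem[Laz81]{laz} R. Lazarsfeld, {\em Excess intersection of divisors}, Compositio Math. 43 (1981).

\bibitem[Pog24]{pog} G. Pogudin, {\em Persistent components in Canny's generalized characteristic polynomial}, arXiv:2401.01948.

\bibitem[R\'em01]{remond} G. R\'emond, {\em \'Elimination multihomog\`ene}, in Introduction to Algebraic Independence Theory, Lecture Notes in Math. 1752, Springer, 2001.

\bibitem[Roj97]{roj97} J. M. Rojas, {\em Toric generalized characteristic polynomials}, arXiv:math/9702222.

\bibitem[Roj99]{roj99} J. M. Rojas, {\em Solving degenerate sparse polynomial systems faster}, J. Symbolic Comput. 28 (1999). Theorem numbers refer to arXiv:math/9809071.

\bibitem[Sch14]{schneider} R. Schneider, {\em Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

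\bibitem[SV82]{sv} J. St\"uckrad and W. Vogel, {\em An algebraic approach to the intersection theory}, Queen's Papers in Pure and Appl. Math. 61 (1982).

\end{thebibliography}

\end{document}
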